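\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,indentfirst}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mass}[1]{\langle #1\rangle}
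\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Age-structured Models with Nonlocal Diffusion of Dirichlet Type: An Elementary Construction of the Principal Eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operator governing an age-structured population with nonlocal diffusion need not have a principal eigenvalue. A theorem of Ducrot, Kang and Ruan provides one when the spectral bound exceeds that of the operator without the convolution term, and it comes with two non-integrability criteria. We give a short proof of these three results. After a rank-one operator is subtracted from the net reproduction operator, the birth profile of the eigenfunction is the sum of a geometric series. This series always has integral at most one, and both criteria follow from that inequality. No compact operators, perturbation theory or theorems of Krein--Rutman type are used. The proof treats continuous and integrable densities together, allows a finite or infinite maximum age, and gives algebraic simplicity without further assumptions.

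\vspace{0.3cm}\noindent{\em Key words:} Age structure; Nonlocal diffusion; Principal eigenvalue; Rank-one splitting; Euler--Lotka equation.

\vskip 0.2cm\noindent{\em AMS subject classifications:} 47A10, 47B65, 92D25
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the existence of a principal eigenvalue for the problem
\begin{equation}\label{model}
\begin{cases}
\partial_a u+\la u=D\left[\int_\Omega J(x-y)u(a,y)\,dy-u\right]-\mu(a,x)u, &(a,x)\in(0,\hat a)\times\Om,\\[1mm]
u(0,x)=\int_0^{\hat a}\beta(a,x)u(a,x)\,da, &x\in\Om.
\end{cases}
\end{equation}
A positive solution describes a population of density $e^{\la t}u(a,x)$ at time $t$, age $a$ and position $x$. Its members give birth at rate $\beta$, die at rate $\mu$ and jump according to the kernel $J$, and those who land outside the habitat $\Omega$ are lost. Here $\Omega\subset\R^N$ is bounded, open and connected, $D>0$, and $\hat a\in(0,\infty]$. The data are subject to the following conditions.

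\begin{assumption}\label{J}
$J\in C(\R^N)$, $J\ge0$ and $J(0)>0$.
\end{assumption}

\begin{assumption}\label{rates}
$\beta\in C(\Om,L^\infty_+(0,\hat a))$, $\mu\in C(\Om,L^\infty_{\rm loc}[0,\hat a))$, and $\mu\ge\widetilde\mu$ for some constant $\widetilde\mu$.
\end{assumption}

Nonlocal diffusion does not regularize, and a principal eigenvalue can be absent even without age structure. Coville \cite{Coville} found a non-integrability condition that excludes this. Another line of work, based on perturbations of positive semigroups, goes back to B\"urger \cite{Burger}; see Rawal and Shen \cite{RS} for time-periodic equations, and Zhang and Zhao \cite{ZZ} for recent references.

Problem \eqref{model} was studied by Ducrot, Kang and Ruan \cite{DKR}, and Neumann and multigroup versions by Kang and Ruan \cite{KR1,KR2}. Let $\cA$ be the operator associated with \eqref{model}, and let $\cB_1+\cC$ be what remains when the convolution term is deleted. The main result of \cite{DKR} is that the spectral bound $s(\cA)$ is the principal eigenvalue in each of the following cases:
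\begin{itemize}
\item[(a)] $s(\cA)>s(\cB_1+\cC)=:\al^{**}$ \ (\cite[Theorem 4.1]{DKR});
\item[(b)] $1/(1-G_{\al^{**}})$ is not integrable, and $\mu$ is bounded \ (\cite[Theorem 4.8]{DKR});
\item[(c)] $1/(\al^{**}-\al(\cdot))$ is not integrable, and $\beta$ vanishes near $\hat a$ \ (\cite[Theorem 4.11]{DKR}).
\end{itemize}
Here $G_\al(x)=1$ is the Euler--Lotka equation of the individuals who never leave $x$, and $\al(x)$ is its root. (Numbers refer to the arXiv version of \cite{DKR}.) The proof of (a) there combines Thieme's perturbation theory of resolvent positive operators \cite{T1,T2} with a compactness theorem in a vector-valued $L^1$ space and the log-convexity of a spectral radius. Cases (b) and (c) need separate arguments, and (b) needs a further one for integrable densities. A different route is suggested by Roget's work \cite{Roget} on a related model, in which jumps occur only at birth. It passes through a Krein--Rutman theorem for the adjoint on the space of measures, and through the essential spectral radius of the net reproduction operator.

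We prove (a), (b) and (c) without these tools, and without the side conditions on $\mu$ and $\beta$. Let $\cM$ be the net reproduction operator at the critical value of $\la$. It is the sum of a multiplication operator $G$, due to parents who have never jumped, and an operator $\cN$ satisfying
\[
h(x)\int_\Omega\eta\ \le\ [\cN\eta](x)\ \le\ C\int_\Omega\eta,\qquad \eta\ge0,
\]
where $h$ is positive wherever births occur. Put $\cQ\eta=\cM\eta-h\int_\Omega\eta$ and $\phi=\sum_{n\ge0}\cQ^nh$. We show that
\[
\int_\Omega\phi\le1,\qquad \phi-\cM\phi=\Big(1-\int_\Omega\phi\Big)h,\qquad \phi\ge h\sum_{n\ge0}G^n .
\]
In case (a) the function $\phi$ is continuous, and its integral must equal one, since otherwise it would produce a strict supersolution. Thus $\cM\phi=\phi$. The first and third relations show that $1/(1-G)$ is always integrable, which gives (b). The mean value theorem then gives (c).

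The reduction to $\cM$ is standard; see Walker \cite{Walker} and \cite{DKR}. Subtracting a rank-one minorant and summing the remaining series is the regeneration method for nonnegative kernels, for which we refer to Nummelin \cite{Nummelin} and Sagitov \cite{Sagitov}. Chino, Kinjo and Oizumi \cite{CKO,OKC} have recently used rank-one subtractions to obtain expansions of dominant eigenfunctions and generalized Euler--Lotka equations. Inequality \eqref{drift} below is a drift condition of the kind familiar from Markov chains \cite{MT}. Our contribution is the observation that, for \eqref{model}, one such series gives existence, both criteria and simplicity. No result from these works is assumed. Apart from linear differential equations and integration, we need only the formula $r(T)=\lim\|T^n\|^{1/n}=\inf\|T^n\|^{1/n}$.

Section \ref{notations} defines the operators and estimates the evolution family from above and below. Section \ref{prelim} reduces the problem to the birth profile and constructs $\phi$. The theorems are proved in Section \ref{spectral} and discussed in Section \ref{discussions}. The Appendix derives the standing hypothesis from explicit conditions on $\beta$ and $\mu$.

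\section{Notations}\label{notations}

Throughout, $X$ is either $C(\Om)$ or $L^1(\Omega)$, complexified for spectral purposes, and $\cX=X\times L^1((0,\hat a),X)$. We write
\[
\mass{\eta}=\int_\Omega\eta(x)\,dx,\qquad \cS=\cL\big(L^1(\Omega),C(\Om)\big),\qquad [K\eta](x)=\int_\Omega J(x-y)\eta(y)\,dy .
\]
Then $K\in\cS$, and every element of $\cS$ is bounded on both choices of $X$. A continuous function is identified with the corresponding multiplication operator, and $T\le T'$ means that $T'-T$ preserves nonnegative functions. \emph{The symbol $r(T)$ always denotes the spectral radius in $C(\Om)$.} We set $\kappa=r(K)$.

We take representatives of $\beta$ and $\mu$ that are continuous in $x$ for each $a$. They are obtained by restricting $x$ to a countable dense set, discarding a null set of ages and extending by uniform continuity. Put $\overline\mu(a)=\max_{\Om}\mu(a,\cdot)$ and $\underline\beta(a)=\min_{\Om}\beta(a,\cdot)$.

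The operator $\cA$ in $\cX$ is
\[
\cA(0,u)=\Big(-u(0)+\int_0^{\hat a}\beta(a,\cdot)u(a)\,da,\ \ -u'+D(K-I)u-\mu u\Big),
\]
defined for those $u\in W^{1,1}_{\rm loc}([0,\hat a),X)$ such that $u$ and $u'+\mu u$ belong to $L^1((0,\hat a),X)$. Keeping the notation of \cite{DKR}, we put $\cB_2(0,u)=(0,DKu)$ and $\cB_1+\cC=\cA-\cB_2$. The spectral bound $s(\cdot)$ is the supremum of the real parts of the spectrum. A real eigenvalue is \emph{principal} if it has a positive eigenfunction and all other eigenvalues have strictly smaller real part.

\subsection{Evolution Family}

For $0\le\tau\le a<\hat a$ let $\Pi(\tau,a)$ be multiplication by $\pi(\tau,a,x)=\exp(-\int_\tau^a\mu(l,x)\,dl)$, and let $\overline\pi(a)=\exp(-\int_0^a\overline\mu)$. Let $\cU(\tau,a)$ be the solution operator of $u'=D(K-I)u-\mu u$, a linear equation with locally bounded coefficients. Iterating the variation of constants formula gives $\cU=\sum_{n\ge0}\cU_n$, where $\cU_0(\tau,a)=e^{-D(a-\tau)}\Pi(\tau,a)$ and
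\[
\cU_n(\tau,a)=D^ne^{-D(a-\tau)}\int_{\tau<l_1<\dots<l_n<a}\Pi(l_n,a)K\Pi(l_{n-1},l_n)\cdots K\Pi(\tau,l_1)\,dl_1\cdots dl_n .
\]
For $n\ge1$, $\cU_n$ is a continuous function of $(\tau,a)$ with values in $\cS$. Each factor $\Pi(l,l')$ lies between the scalars $\overline\pi(l')/\overline\pi(l)$ and $e^{-\widetilde\mu(l'-l)}$. Hence, with $t=a-\tau$,
\begin{equation}\label{sandwich}
e^{-Dt}\,\frac{\overline\pi(a)}{\overline\pi(\tau)}\,\frac{(Dt)^n}{n!}K^n\ \le\ \cU_n(\tau,a)\ \le\ e^{-(D+\widetilde\mu)t}\,\frac{(Dt)^n}{n!}K^n,\qquad n\ge0 .
\end{equation}
The sum $\cW=\sum_{n\ge1}\cU_n$ accounts for the individuals who have jumped at least once.

\begin{lemma}\label{bounds}
For every $\omega>D\kappa-D-\widetilde\mu$ there is a constant $C$ such that
\begin{equation}\label{upper}
\|\cW(\tau,a)\|_{\cS}+\|\cU(\tau,a)\|_{\cL(X)}\le Ce^{\omega(a-\tau)} .
\end{equation}
There is also a continuous function $m:(0,\hat a)\to(0,\infty)$ such that
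\begin{equation}\label{lower}
\cW(0,a)\eta\ge m(a)\mass{\eta}\quad\text{on }\Om,\qquad \eta\in L^1_+(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=D\kappa'-D-\widetilde\mu$ with $\kappa'>\kappa$. For $n\ge1$ we have $\|K^n\|_{\cS}\le\|K^{n-1}\|_{\cL(C(\Om))}\|K\|_{\cS}\le C(\kappa')^n$. Summing the upper bounds in \eqref{sandwich} gives \eqref{upper}.

Choose $\rho>0$ with $J>0$ on $B(0,\rho)$. The operator $K^n$ has a continuous kernel $J_n\ge0$ on $\Om\times\Om$, and $J_{n+1}(x,y)=\int_\Omega J(x-x')J_n(x',y)\,dx'$. By induction, $J_n(x,y)>0$ whenever $x$ can be reached from $y$ by $n$ steps in $\Om$, each of length in $[0,\rho)$. Since $\Om$ is compact and connected, one value of $n$ serves for all pairs. For this $n$ we have $c:=\min J_n>0$, and \eqref{sandwich} gives \eqref{lower} with $m(a)=c\,e^{-Da}\overline\pi(a)(Da)^n/n!$.
\end{proof}

\subsection{Characteristic Equations}

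If $\hat a<\infty$, let $V=\widetilde V=\R$. If $\hat a=\infty$, let $V=(-D-\widetilde\mu,\infty)$ and $\widetilde V=(D\kappa-D-\widetilde\mu,\infty)$. These are the intervals of \cite{DKR}, where $1-\kappa$ is called $\la^0$. For $\re z\in V$ and $\re z\in\widetilde V$ respectively, define
\[
G_z(x)=\int_0^{\hat a}\beta(a,x)e^{-(z+D)a}\pi(0,a,x)\,da,\qquad
\cN_z=\int_0^{\hat a}\beta(a,\cdot)e^{-za}\cW(0,a)\,da .
\]
The net reproduction operator is
\[
\cM_z=\int_0^{\hat a}\beta(a,\cdot)e^{-za}\,\cU(0,a)\,da=G_z+\cN_z,\qquad \re z\in\widetilde V.
\]
By \eqref{upper} and dominated convergence, $G_z\in C(\Om)$ and $\cN_z\in\cS$ depend analytically on $z$ and tend to zero in norm as $\re z\to\infty$. For real $z$ they are positive and nonincreasing in $z$. In general, $|G_z|\le G_{\re z}$ and $|\cN_z\eta|\le\cN_{\re z}|\eta|$.

The standing hypothesis in \cite[Section 4]{DKR} is the existence of the two spectral bounds, which are obtained there as roots of $\max G_\al=1$ in $V$ and of $r(\cM_\la)=1$ in $\widetilde V$. From now on we assume the following form of it.

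\begin{assumption}\label{roots}
$\max_{\Om}G_\al\ge1$ for some $\al\in V$, and $r(\cM_\la)\ge1$ for some $\la\in\widetilde V$.
\end{assumption}

\begin{remark}
If $\hat a<\infty$, this only says that $\beta\not\equiv0$. If $\hat a=\infty$, it follows from \cite[Assumption 3.1]{DKR}. Both facts are proved in the Appendix. By Lemma \ref{positive}(ii), it also suffices that the spectral radius of $\cM_\la$ be at least one in $L^1(\Omega)$.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Reduction to the Birth Profile}

\begin{lemma}\label{reduction}
Let $\re z\in\widetilde V$ and $(\xi,g)\in\cX$, and put $v(a)=\int_0^ae^{-z(a-l)}\cU(l,a)g(l)\,dl$. The solutions of $(zI-\cA)(0,u)=(\xi,g)$ are exactly the functions
\begin{equation}\label{solution}
u(a)=e^{-za}\cU(0,a)\eta+v(a),\quad\text{where }\eta\in X,\quad (I-\cM_z)\eta=\xi+\int_0^{\hat a}\beta(a,\cdot)v(a)\,da .
\end{equation}
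In particular, $z$ is a spectral value (an eigenvalue) of $\cA$ if and only if $1$ is a spectral value (an eigenvalue) of $\cM_z$ in $X$. The same holds for $\cB_1+\cC$ and $G_z$ when $\re z\in V$.
\end{lemma}

\begin{proof}
The second component of the equation is a linear differential equation, whose solution with $u(0)=\eta$ is the one displayed. The first component is then the condition on $\eta$. By \eqref{upper}, with $\omega<\re z$ if $\hat a=\infty$, the two terms of $u$ have $L^1$ norms at most $C\|\eta\|_X$ and $C\|g\|_{L^1}$. The differential equation shows that $u'+\mu u$ is integrable, so $(0,u)\in{\rm dom}(\cA)$. As $\xi$ is arbitrary, the spectral assertions follow. For $\cB_1+\cC$, replace $K$ by $0$.
\end{proof}

The next lemma is all that we need about positive operators.

\begin{lemma}\label{positive}
Let $T=q+S$, where $0\le q\in C(\Om)$ and $0\le S\in\cS$.
\begin{itemize}
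\item[(i)] If $0\le w\in C(\Om)$ and $w-Tw\ge\delta$ for a constant $\delta>0$, then $r(T)<1$.
\item[(ii)] Both $\max q$ and the spectral radius of $T$ in $L^1(\Omega)$ are at most $r(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
The norm of $T^n$ on $C(\Om)$ is $\max T^n1$. In (i) we have $w\ge\delta$ and $Tw\le\theta w$ with $\theta=1-\delta/\max w<1$, so $T^n1\le\theta^nw/\delta$. In (ii), $T^n1\ge q^n$ gives $\max q\le r(T)$. Moreover,
\[
T^n=q^n+\sum_{k=0}^{n-1}T^kSq^{n-1-k},
\]
where each $T^k$ acts only on continuous functions. Hence $\|T^n\|_{\cL(L^1)}=O(n\theta^n)$ for every $\theta>r(T)$.
\end{proof}

\subsection{Location of $s(\cB_1+\cC)$ and $s(\cA)$}

The function $\al\mapsto\max G_\al$ is continuous and decreases strictly to zero. By Assumption \ref{roots} there is a unique $\al^{**}\in V$ with $\max G_{\al^{**}}=1$. We also define
\begin{equation}\label{lambda0}
\la_0=\max\{\la\in\widetilde V:\ r(\cM_\la)\ge1\}.
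\end{equation}
The maximum exists: the set is nonempty and bounded above, and it is closed in $\widetilde V$, being the intersection over $n$ of the sets $\{\la:\|\cM_\la^n\|_{\cL(C(\Om))}\ge1\}$.

\begin{proposition}\label{location}
We have $s(\cB_1+\cC)=\al^{**}\le\la_0$ and $s(\cA)\le\la_0$.
\end{proposition}

\begin{proof}
Multiplication by $1-G_z$ is invertible on $X$ exactly when this function has no zero in $\Om$. It has none if $\re z>\al^{**}$, and it has one if $z=\al^{**}$. Thus $s(\cB_1+\cC)=\al^{**}$ by Lemma \ref{reduction}.

Let $\re z=\la>\la_0$, so that $r(\cM_\la)<1$. Lemma \ref{positive}(ii) gives $\max G_\la<1$, that is, $\la>\al^{**}$. Since $|\cM_z^n\eta|\le\cM_\la^n|\eta|$, it also shows that $\sum_n\cM_z^n$ converges in $\cL(X)$. Thus $z$ is not in the spectrum of $\cA$.
\end{proof}

\subsection{A Key Proposition}

Define
\[
h(x)=\int_0^{\hat a}\beta(a,x)e^{-(\la_0+1)a}m(a)\,da,\qquad \cQ_z\eta=\cM_z\eta-\mass{\eta}h .
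\]
Since $m(a)\le\|\cW(0,a)\|_{\cS}$, the function $h$ is finite and continuous on $\Om$. It is positive at $x$ unless $\beta(\cdot,x)=0$ a.e.; in particular $h\not\equiv0$. By \eqref{lower},
\begin{equation}\label{order}
G_\la\le\cQ_\la\le\cM_\la,\qquad \la_0\le\la\le\la_0+1 .
\end{equation}
\emph{We omit the subscript from $G,\cN,\cM,\cQ$ when it equals $\la_0$.} The continuous function $\cM1$ vanishes wherever $h$ does, so $h$ is bounded away from zero on the compact set $\{\cM1\ge1/2\}$. Hence there is a constant $\ell>0$ such that
\begin{equation}\label{drift}
G\le\cQ1\le\cM1\le\tfrac12+\ell h\quad\text{on }\Om .
\end{equation}

\begin{proposition}\label{key}
The series $\phi=\sum_{n\ge0}\cQ^nh$ converges in $L^1(\Omega)$, and $\mass{\phi}\le1$. Moreover,
\begin{equation}\label{identity}
\phi-\cQ\phi=h,\qquad\text{that is,}\qquad \phi-\cM\phi=(1-\mass{\phi})h .
\end{equation}
\end{proposition}

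\begin{proof}
Let $\la_0<\la\le\la_0+1$. By \eqref{order} and $r(\cM_\la)<1$, the series $\phi_\la=\sum_n\cQ_\la^nh$ converges uniformly, and $\phi_\la-\cM_\la\phi_\la=(1-\mass{\phi_\la})h$. If $\mass{\phi_\la}\ge1$, then $\cM_\la^n\phi_\la\ge\phi_\la\ge h$ for all $n$, which contradicts $r(\cM_\la)<1$. Therefore
\[
\sum_{n=0}^k\mass{\cQ_\la^nh}\le\mass{\phi_\la}<1\qquad\text{for every }k .
\]
Let $\la\downarrow\la_0$ and then $k\to\infty$. The terms $\cQ^nh$ are nonnegative, so their series converges in $L^1(\Omega)$ and $\mass{\phi}\le1$. Since $\cQ$ is bounded on $L^1(\Omega)$, \eqref{identity} follows.
\end{proof}

\section{Principal Spectral Theory}\label{spectral}

The results of this section hold under Assumptions \ref{J}, \ref{rates} and \ref{roots}, for $\hat a\le\infty$ and for both choices of $X$.

\subsection{Principal Eigenvalue}

By Proposition \ref{location}, the inequality $s(\cA)>s(\cB_1+\cC)$ implies $\la_0>\al^{**}$. We use only the latter.

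\begin{theorem}\label{main}
Suppose that $s(\cA)>s(\cB_1+\cC)$, or just that $\la_0>\al^{**}$. Then $s(\cA)=\la_0$, and this number is an algebraically simple principal eigenvalue of $\cA$. Its eigenfunction is $(0,u)$, where
\begin{equation}\label{eigenfunction}
u(a)=e^{-\la_0a}\,\cU(0,a)\phi,\qquad \phi=\sum_{n\ge0}\cQ^nh .
\end{equation}
The function $u$ is continuous on $[0,\hat a)\times\Om$. It is strictly positive for $a>0$, and $u(0,x)>0$ unless $\beta(\cdot,x)=0$ a.e.
\end{theorem}

\begin{proof}
\textbf{First step: existence.} Put $\ep=1-\mass{\phi}\ge0$. Since $\la_0>\al^{**}$, we have $\max G<1$. By \eqref{identity},
\[
\phi=\frac{\cN\phi+\ep h}{1-G}\in C(\Om).
\]
From \eqref{identity} and \eqref{drift} we obtain
\[
(I-\cM)(\ell\phi+\ep)=\ep\,(\ell h+1-\cM1)\ge\ep/2 .
\]
If $\ep>0$, Lemma \ref{positive}(i) gives $r(\cM)<1$, contrary to \eqref{lambda0}. Hence $\mass{\phi}=1$ and $\cM\phi=\phi$. By Lemma \ref{reduction}, $\la_0$ is an eigenvalue of $\cA$ with the eigenfunction \eqref{eigenfunction}, and $s(\cA)=\la_0$ by Proposition \ref{location}. Positivity follows from $u(0)\ge h$ and $u(a)\ge e^{-\la_0a}m(a)$.

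\textbf{Second step: simplicity.} In the same way, $(I-\cQ)(\ell\phi+1)=\ell h+1-\cQ1\ge1/2$. By \eqref{order}, Lemma \ref{positive} applies to $\cQ$, so $\sum_n\cQ^n$ converges in $\cL(X)$. Let $\eta\in X$ and $f=\eta-\cM\eta$. Then $(I-\cQ)(\eta-\mass{\eta}\phi)=f$, and so
\[
\sum_{n\ge0}\cQ^nf=\eta-\mass{\eta}\phi .
\]
The right-hand side has integral zero, and $\cQ$ is positive. Therefore
\begin{equation}\label{sign}
\eta-\cM\eta\ge0\ \text{ or }\ \eta-\cM\eta\le0\quad\Longrightarrow\quad \eta=\cM\eta=\mass{\eta}\phi .
\end{equation}
In particular, the kernel of $\la_0I-\cA$ is spanned by $(0,u)$. Suppose that $(\la_0I-\cA)(0,\widetilde u)=(0,u)$. In Lemma \ref{reduction} we then have $v(a)=au(a)$, so
\[
(I-\cM)\widetilde u(0)=\int_0^{\hat a}a\beta(a,\cdot)u(a)\,da .
\]
This function is nonnegative and not zero, which \eqref{sign} forbids. Thus $\la_0$ is algebraically simple.

\textbf{Third step: strict dominance.} Let $z$ be an eigenvalue of $\cA$ with $\re z=\la_0$, and let $\eta=\cM_z\eta\ne0$. Then
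\[
|\eta|\le|G_z|\,|\eta|+\cN|\eta|\le\cM|\eta| .
\]
By \eqref{sign}, both inequalities are equalities, and $|\eta|$ is a positive multiple of $\phi\ge h$. Hence $|G_z(x)|=G(x)$ at some point $x$ with $h(x)>0$. This is equality in the triangle inequality for the integral defining $G_z(x)$. It forces $e^{-ia\im z}$ to be constant a.e.\ on $\{a:\beta(a,x)>0\}$, a set of positive measure. Thus $\im z=0$.
\end{proof}

\begin{remark}\label{pole}
The eigenvalue is also isolated in the spectrum and is a pole of the resolvent. Indeed, for $z$ near $\la_0$ the operator $I-\cQ_z$ is invertible on $X$. Put $\phi_z=(I-\cQ_z)^{-1}h$. If $\mass{\phi_z}\ne1$, then $I-\cM_z$ is invertible and
\[
(I-\cM_z)^{-1}f=(I-\cQ_z)^{-1}f+\frac{\mass{(I-\cQ_z)^{-1}f}}{1-\mass{\phi_z}}\,\phi_z .
\]
The denominator is analytic, and it is nonzero for real $z>\la_0$ by the proof of Proposition \ref{key}. The assertion now follows from \eqref{solution}.
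\end{remark}

\subsection{Criteria}

We use the convention $1/0=\infty$. The criteria are stated in \cite{DKR} with $L^1_{\rm loc}(\Om)$, which amounts to integrability over $\Omega$ because $\Om$ is compact.

\begin{theorem}[Criterion I]\label{I}
If $\displaystyle\int_\Omega\frac{dx}{1-G_{\al^{**}}(x)}=\infty$, then $s(\cA)>s(\cB_1+\cC)$ and all conclusions of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
We have $G\le1$ because $\la_0\ge\al^{**}$. By \eqref{order}, $\phi\ge h\sum_nG^n$ a.e. By \eqref{drift}, $h\ge1/(4\ell)$ wherever $G\ge3/4$. Hence
\[
\frac1{1-G_{\la_0}}\le4+4\ell\phi\quad\text{a.e. in }\Omega,
\]
and the right-hand side is integrable by Proposition \ref{key}. The hypothesis therefore excludes $\la_0=\al^{**}$, and Theorem \ref{main} applies.
\end{proof}

\begin{theorem}[Criterion II]\label{II}
Suppose that for every $x\in\Om$ the equation $G_\al(x)=1$ has a root $\al(x)\in V$. If $\displaystyle\int_\Omega\frac{dx}{\al^{**}-\al(x)}=\infty$, then $s(\cA)>s(\cB_1+\cC)$ and all conclusions of Theorem \ref{main} hold.
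\end{theorem}

\begin{proof}
Since $G_\al(x)$ is jointly continuous and strictly decreasing in $\al$, the root is unique, continuous in $x$ and at most $\al^{**}$. Fix $\delta>0$ with $\al^{**}-\delta\in V$, and let $c\ge1/\delta$ bound $|\partial_\al G_\al(x)|$ on $[\al^{**}-\delta,\al^{**}]\times\Om$. Then
\[
0\le1-G_{\al^{**}}(x)=G_{\al(x)}(x)-G_{\al^{**}}(x)\le c\,(\al^{**}-\al(x)).
\]
This is the mean value theorem if $\al(x)\ge\al^{**}-\delta$; otherwise the right-hand side exceeds one. Thus Theorem \ref{I} applies.
\end{proof}

\begin{remark}
Theorems \ref{main}, \ref{I} and \ref{II} contain Theorems 4.1, 4.8 and 4.11 of \cite{DKR}. In the last of these, $\beta$ vanishes beyond an age $a_2<\hat a$, and $\cA$ stands for the operator truncated to $(0,a_2)$. That is our case $\hat a=a_2$, in which Assumption \ref{roots} is automatic since $\beta\not\equiv0$. Theorem \ref{main} also contains the simplicity result \cite[Theorem 4.6]{DKR}, without the condition imposed there on the support of $\underline\beta$.
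\end{remark}

\section{Discussions}\label{discussions}

Dispersal entered the proofs of the theorems only through Lemma \ref{bounds}. The lower bound permits the rank-one subtraction, which turns the eigenvalue problem into the scalar Euler--Lotka equation $\sum_n\mass{\cQ_\la^nh}=1$. The upper bound makes the sum of the series continuous when $\la_0>\al^{**}$, and so takes the place of compactness. We have not considered the limiting properties or the maximum principle, which are the other topics of \cite{DKR}.

Avoiding compactness also matters for correctness when $\hat a=\infty$. Proposition 3.12 in the arXiv version of \cite{DKR} states that $\cB_2(\al I-\cB_1-\cC)^{-1}$ is compact for $\al>\al^{**}$. This fails if $\hat a=\infty$ and $\mu$ is constant. Indeed, let $g_n$ be the indicator function of the age interval $[n,n+1]$. By \eqref{solution} with $K$ replaced by $0$, the second component of the image of $(0,g_n)$ is at least
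\[
D\,[K1](x)\int_0^ae^{-(\al+D+\mu)(a-l)}g_n(l)\,dl .
\]
The norm of this function in $L^1((n,\infty),X)$ is positive and independent of $n$, whereas a relatively compact subset of $L^1((0,\infty),X)$ has uniformly small tails. Section \ref{spectral} shows that the existence theorems are nevertheless true in this case.

\appendix
\section{Appendix}

We verify Assumption \ref{roots} under explicit conditions on the rates. Condition (ii) below is \cite[Assumption 3.1]{DKR}.

\begin{proposition}
Under Assumptions \ref{J} and \ref{rates}, Assumption \ref{roots} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\hat a<\infty$, and $\beta(\cdot,x_0)\ne0$ in $L^\infty(0,\hat a)$ for some $x_0\in\Om$;
\item[(ii)] $\hat a=\infty$, and $\widehat R:=\int_0^\infty\underline\beta(a)e^{-(\widehat\la+D)a}\,\overline\pi(a)\,da>1$ for some $\widehat\la\in V$.
\end{itemize}
\end{proposition}

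\begin{proof}
In case (i), Lemma \ref{positive}(ii) gives $r(\cM_\la)\ge G_\la(x_0)$, which tends to $\infty$ as $\la\to-\infty$.

In case (ii), $G_{\widehat\la}\ge\widehat R>1$. Put $\la=\widehat\la+D\kappa\in\widetilde V$ and
\[
c_n=\int_0^\infty\underline\beta(a)e^{-(\la+D)a}\,\overline\pi(a)\frac{(Da)^n}{n!}\,da .
\]
Then $\sum_nc_n\kappa^n=\widehat R$, so some partial sum $p(t)=\sum_{n=0}^dc_nt^n$ satisfies $p(\kappa)>1$. By \eqref{sandwich}, $\cM_\la\ge p(K)$. The polynomial $p^j$ has at most $jd+1$ terms, all with nonnegative coefficients. One of them, say $bt^k$, therefore satisfies $b\kappa^k\ge p(\kappa)^j/(jd+1)$. Since $\cM_\la^j\ge bK^k\ge0$, the operator norms on $C(\Om)$ satisfy
\[
\|\cM_\la^j\|\ge b\|K^k\|\ge b\kappa^k\ge\frac{p(\kappa)^j}{jd+1}.
\]
Taking $j$-th roots and letting $j\to\infty$ gives $r(\cM_\la)\ge p(\kappa)>1$.
\end{proof}

\end{document}
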